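\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\U}{\mathcal U}
\newcommand{\E}{\mathcal E}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\vol}{Vol}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\arsinh}{arsinh}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title[Multiplicity of ``large'' conformal metrics]
{``Large'' conformal metrics of prescribed $Q$-curvature: volume bound, multiplicity and bubbling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $(M,g_0)$ be a closed connected four-manifold whose Paneitz operator has only constants in its kernel, and let $k_P$ be its total $Q$-curvature. Let $f_0\le0$ vanish at $m$ points, each with a definite leading Taylor term. We describe all conformal metrics of $Q$-curvature $f_0+\lambda$ for small $\lambda>0$, with no sign condition on the Paneitz operator or on $k_P$. Their volume is at most $(9\pi^2m+o(1))/\lambda$. A set $S$ of maximum points is the blow-up set of a family of solutions if $8\pi^2|S|>k_P$, and is not if $8\pi^2|S|<k_P$. Thus there are at least $2^m$ solutions when $k_P<0$, and none when $k_P>8\pi^2m$. When $8\pi^2|S|>k_P$ we also determine the type and the mass of every bubble and the limit away from $S$.
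\end{abstract}

\maketitle

\section{Introduction}

A basic question of conformal geometry asks which functions on a closed manifold are curvatures of a metric in a given conformal class. On surfaces the curvature in question is the Gauss curvature. On a closed connected four-manifold $(M,g_0)$ its role is taken by the $Q$-curvature, which comes with the Paneitz operator:
\[
Q_{g_0}=-\tfrac1{12}\big(\Delta R-R^2+3|\mathrm{Ric}|^2\big),\qquad
P_{g_0}=\Delta^2-\Div\big(\tfrac23Rg_0-2\mathrm{Ric}\big)d .
\]
The number $k_P=\int_MQ_{g_0}\,dV$ is a conformal invariant, equal to $8\pi^2$ on the round sphere. Given a smooth function $f_0$ with $\max f_0=0$, we set $f_\lambda=f_0+\lambda$. The metric $e^{2u}g_0$ has $Q$-curvature $f_\lambda$ exactly when
\begin{equation}\label{eq}
P_{g_0}u+2Q_{g_0}=2f_\lambda e^{4u}.
\end{equation}

On surfaces of higher genus the analogous problem has two solutions for small $\lambda>0$, by Ding and Liu \cite{DL}. Borer, Galimberti and Struwe \cite{BGS} showed that the second one develops bubbles as $\lambda\downarrow0$. Del Pino and Rom\'an \cite{dPR} constructed solutions with spherical bubbles at any prescribed set of non-degenerate maxima. Struwe \cite{St1} proved that non-spherical, or ``slow'', bubbles do not exist in dimension two.

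Equation \eqref{eq} was studied by Galimberti \cite{Gal}, assuming that $k_P<0$, that $P_{g_0}\ge0$ with constant kernel, and that the maxima of $f_0$ are non-degenerate. He found a second solution, and a sequence of such solutions with $\limsup\lambda\vol(M,e^{2u}g_0)\le32\pi^2$. His main theorem gives two alternatives for this sequence. Away from the blow-up points it either (1) tends to $-\infty$ or (2) converges. At each blow-up point the bubble is either (a) spherical or (b) slow. The case $k_P=0$ was treated by Ng\^o and Zhang \cite{NZ} and by M.~Li \cite{Li}. On $\R^4$, Struwe \cite{St2} excluded slow bubbles of quartic type. Hyder and Martinazzi \cite{HM} showed that $\Delta^2w=(1-|x|^2)e^{4w}$ has a normal solution with $\int\Delta^2w=\Lambda$ if and only if $12\pi^2\le\Lambda<16\pi^2$.

The four-dimensional results on $M$ just quoted concern particular solutions, whose volume is controlled by the way they are constructed. Here we treat all solutions, and we drop the conditions $k_P<0$ and $P_{g_0}\ge0$. We normalize $\vol(M,g_0)=1$ and assume throughout:
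\begin{itemize}
\item $\ker P_{g_0}=\{\text{constants}\}$;
\item $f_0\le0$ is smooth and has exactly $m\ge1$ zeros $p_1,\dots,p_m$;
\item in normal coordinates at $p_i$ we have $f_0(x)=-A_i(x)+O(|x|^{q_i+1})$, where $A_i$ is a homogeneous polynomial of degree $q_i$, positive on $\R^4\setminus\{0\}$.
\end{itemize}
Each $q_i$ is even, and $q_i=2$ means that $p_i$ is non-degenerate. Our first result is an a priori estimate.

\begin{theorem}\label{thm:vol}
For every $\varepsilon>0$ there is $\lambda_0>0$ such that every solution of \eqref{eq} with $0<\lambda<\lambda_0$ satisfies $\lambda\vol(M,e^{2u}g_0)\le9\pi^2m+\varepsilon$.
\end{theorem}

Fix a small $\delta>0$ such that the balls $B_{2\delta}(p_i)$ are disjoint and geodesically convex, and $x\cdot\nabla f_0\le f_0\le-C^{-1}|x|^{q_i}$ on them. Put $B_i=B_\delta(p_i)$. The \emph{type} of a solution $u$ is the set
\[
S=\Big\{i:\ \int_{B_i}(f_\lambda)_+e^{4u}\,dV>\pi^2\Big\}\subset\{1,\dots,m\}.
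\]
We shall see that it is the set of points at which $u$ blows up as $\lambda\downarrow0$.

\begin{theorem}\label{thm:ex}
There is $\lambda_0>0$ such that the following holds for every $0<\lambda<\lambda_0$ and every $S\subset\{1,\dots,m\}$.
\begin{enumerate}
\item[(i)] If $8\pi^2|S|>k_P$, then \eqref{eq} has a solution of type $S$. These solutions form a compact set of Leray--Schauder degree $(-1)^{|S|}$ for the map \eqref{map}.
\item[(ii)] If $8\pi^2|S|<k_P$, or if $S=\emptyset$ and $k_P=0$, there is no solution of type $S$.
\end{enumerate}
In particular \eqref{eq} is solvable if $k_P<8\pi^2m$, and it is not solvable if $k_P>8\pi^2m$.
\end{theorem}

To describe the solutions we put
\[
\kappa=k_P/\pi^2,\quad S'=\{i\in S:q_i=2\},\quad S''=S\setminus S',\quad \kappa_S=6|S'|+8|S''|,
\]
and $M_S=M\setminus\{p_i:i\in S\}$. For $\kappa<8|S|$ we define
\begin{equation}\label{alpha}
\alpha_i=6+\frac{(\kappa-\kappa_S)_+}{|S'|}\in[6,8)\quad(i\in S'),\qquad \alpha_i=8\quad(i\in S'').
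\end{equation}

\begin{theorem}\label{thm:bub}
Let $8\pi^2|S|>k_P$ and $\lambda_n\downarrow0$, and let $u_n$ be any solutions of type $S$ for $\lambda=\lambda_n$. Then
\[
\lambda_n\vol(M,e^{2u_n}g_0)\to\frac{\pi^2}4\sum_{i\in S}\alpha_i(12-\alpha_i),
\]
and the following holds along a subsequence.
\begin{enumerate}
\item If $\kappa\ge\kappa_S$, then $u_n\to-\infty$ locally uniformly on $M_S$.
\item If $\kappa<\kappa_S$, then $u_n\to u_S$ in $C^\infty_{loc}(M_S)$, where
\[
P_{g_0}u_S+2Q_{g_0}=2f_0e^{4u_S}+2\pi^2\sum_{i\in S}\alpha_i\delta_{p_i}.
\]
Near $p_i$, $i\in S$, we have $u_S=-\frac{\alpha_i}4\log|x|-\frac12\log\log\frac1{|x|}+O(1)$ if $q_i\le4$, and $u_S=-2\log|x|+O(1)$ if $q_i>4$. If $P_{g_0}\ge0$, then $u_S$ depends only on $S$, and the whole sequence converges.
\end{enumerate}
Moreover, in normal coordinates at $p_i$ and in $C^\infty_{loc}(\R^4)$:
\begin{enumerate}
\item[a)] If $i\in S''$, there are $x_n$ and $\sigma_n>0$ with $|x_n|+\sigma_n=o(\lambda_n^{1/q_i})$ such that
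\[
u_n(x_n+\sigma_nx)-u_n(x_n)\to-\log\big(1+|x|^2/(4\sqrt6)\big).
\]
\item[b)] If $i\in S'$, then $u_n(\sqrt{\lambda_n}\,x)+\frac34\log\lambda_n\to w$, where
\[
w(x)=w(0)+\frac1{4\pi^2}\int_{\R^4}\log\frac{|y|}{|x-y|}\,(1-A_i)e^{4w}dy,\qquad \int_{\R^4}(1-A_i)e^{4w}dy=\pi^2\alpha_i .
\]
\end{enumerate}
\end{theorem}

In the setting of \cite{Gal} the picture is as follows. Let $E_\lambda(u)=\langle P_{g_0}u,u\rangle+4\int Q_{g_0}u-\int f_\lambda e^{4u}$ be the energy used there.

\begin{corollary}\label{cor}
Suppose that $k_P<0$, $P_{g_0}\ge0$ and all $q_i=2$. For every small $\lambda>0$ equation \eqref{eq} has at least $2^m$ solutions, at least one of each type. Alternatives \textup{(1)} and \textup{(a)} never occur, and every bubble has total $Q$-curvature $6\pi^2$. Uniformly over the solutions of type $S$, as $\lambda\downarrow0$,
\[
u\to u_S\ \text{ in }C^\infty_{loc}(M_S),\qquad \lambda\vol(M,e^{2u}g_0)\to9\pi^2|S|,\qquad \frac{E_\lambda(u)}{\log(1/\lambda)}\to9\pi^2|S| .
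\]
\end{corollary}

In particular the constant in Theorem \ref{thm:vol} is optimal. Two questions are not settled here. We do not prove that there is \emph{exactly} one solution of each type in Corollary \ref{cor}; our approach would need uniqueness and non-degeneracy of the profile in b) for every $A_i$. We also do not decide whether type $S$ occurs when $k_P=8\pi^2|S|>0$.

Several tools are borrowed. The symmetrized Pohozaev identity is the one used on $\R^n$ in \cite{Xu,HM}. Lemma \ref{lem:BM} is a version of the Brezis--Merle alternative \cite{BM,Mal}. The logarithmic cusp of $u_S$ has a two-dimensional counterpart in \cite{dPR}. The idea of testing the equation with $f$ to get the Palais--Smale condition comes from the appendix of \cite{Gal}.

\section{Volume bound}

Let $d$ be the distance of $g_0$. Let $G_0$ and $G_1$ be $8\pi^2$ times the Green functions of $P_{g_0}$ and of $\Delta^2$, normalized to have mean zero. By the parametrix construction (see \cite[Lemma 1.7]{CY} and \cite[Section 2]{Mal}), both kernels are symmetric, smooth off the diagonal, and satisfy
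\begin{equation}\label{green}
G+\log d\ \text{ is Lipschitz on }M\times M,\qquad|\nabla^2G|\le Cd^{-2}.
\end{equation}
For the degree argument we embed \eqref{eq} in a family. Fix cut-off functions $0\le\chi_i\le1$, equal to $1$ on $B_i$ and supported in $B_{2\delta}(p_i)$. For $t\in[0,1]$ and $\theta\in[-1,1]^m$ put
\begin{gather*}
G=(1-t)G_0+tG_1,\qquad h=-\frac{1-t}{\pi^2}\int_MG_0(\cdot,y)Q_{g_0}(y)\,dV(y),\\
\kappa_t=(1-t)\kappa-t,\qquad f=f_0+\lambda+\lambda\sum_i(\theta_i-1)\chi_i .
\end{gather*}
With $\bar v=\int_Mv\,dV$, consider
\begin{equation}\label{fam}
v=\bar v+h+\int_MG(\cdot,y)\,d\mu(y),\qquad\mu=fe^v\,dV,\qquad\mu(M)=\kappa_t .
\end{equation}
For $t=0$ and $\theta=(1,\dots,1)$ this is \eqref{eq} for $v=4u-2\log\pi$. The kernel $G$ satisfies \eqref{green} uniformly in $t$, and solutions in $H^2(M)$ are smooth. For small $\lambda$ we have $f\le-C^{-1}$ outside $\bigcup B_i$, and $f=f_0+\lambda\theta_i$ on $B_i$. We write
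\[
T=1+|\mu|(M)\le C+2\mu_+(M),\qquad\ell=\log(1/\lambda).
\]
We mostly argue along sequences of solutions with $\lambda\to0$. The index is then dropped, and subsequences are taken freely.

For a smooth vector field $X$ let $R_X(x,y)=-X(x)\cdot\nabla_xG-X(y)\cdot\nabla_yG$. Integration by parts and the symmetry of $G$ give
\begin{equation}\label{poh}
\int_M\Div(fX)e^v\,dV=\frac12\iint R_X\,d\mu\,d\mu-\int_MX\cdot\nabla h\,d\mu .
\end{equation}
The kernel $R_X$ is bounded and $|\nabla R_X|\le Cd^{-2}$. If $X$ is supported in $B_\varrho(p_i)$, $\varrho\le\delta/2$, and has a bounded Lipschitz constant, then in normal coordinates (see Appendix \textbf{A})
\begin{equation}\label{pohloc}
\int\Div_{\R^4}X\,d\mu+\int X\cdot\nabla f\,e^vdV=\frac12\iint_{B_i\times B_i}k_X\,d\mu\,d\mu+O(\varrho T^2),
\end{equation}
where $k_X(x,y)=(X(x)-X(y))\cdot(x-y)/|x-y|^2$.

The error in \eqref{pohloc} is quadratic in $T$, so a rough bound for $T$ is needed first.

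\begin{proposition}\label{prop:log}
Along any sequence of solutions of \eqref{fam} with $\lambda\to0$, $t\in\{0,1\}$ and $\theta\in\{-1,1\}^m$, we have $T\le C\ell^3$.
\end{proposition}

\begin{proof}
Let $P$ be $P_{g_0}$ if $t=0$ and $\Delta^2$ if $t=1$. Put $N=\int_Me^v\,dV$ and $V=\lambda N$. Since $\mu_+(M)\le V$, we may assume $V\ge1$. Then $N\to\infty$ and $T\le CN$. Set
\[
L=\log N,\qquad r=N^{-4},\qquad\Sigma=\{|f|\le C_0r\},
\]
where $C_0$ is so large that $f$ has a fixed sign on $B_{3r}(x)$ for $x\notin\Sigma$. Then $|\mu|(\Sigma)\le CN^{-3}$, and so
\begin{equation}\label{tiny}
rT^2+LT\,|\mu|(\Sigma)\to0 .
\end{equation}

Let $J\varphi(x)$ be the Euclidean mean of $\varphi\circ\exp_x$ over the ball of radius $r^3$. Define a measure $\nu$, which has bounded density, by $\int\varphi\,d\nu=\int J\varphi\,d\mu$. Put
\[
W=\int G(\cdot,y)\,d\nu(y),\qquad\E=1+\|W\|_{H^2}^2 .
\]
Then $PW=8\pi^2(\nu-\kappa_t)$ and $\overline W=0$. Hence for smooth $\varphi$
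\begin{equation}\label{dual}
\Big|\int\varphi\,d\mu\Big|\le C\sqrt\E\,\|\varphi\|_{H^2}+r^3T\Lip\varphi .
\end{equation}

\emph{Step 1: $\langle PW,W\rangle\le CTL$.} The kernels $G'=J_xG$ and $G''=J_xJ_yG$ satisfy (see Appendix \textbf{B})
\begin{equation}\label{moll}
\begin{gathered}
|G'|+|G''|\le CL,\qquad G'\le G+Cr,\qquad G''\le G'+Cr,\\
|G'-G|+|G''-G|\le Cr\quad\text{where }d\ge r .
\end{gathered}
\end{equation}
On the pairs with $d(x,y)<r$ and $x\notin\Sigma$ the measure $\mu\otimes\mu$ is nonnegative. By \eqref{tiny} and \eqref{moll},
\[
\frac{\langle PW,W\rangle}{8\pi^2}=\iint G''d\mu\,d\mu\le\int z\,d\mu+o(1),\qquad z:=\int G'(\cdot,y)\,d\mu(y).
\]
Note that $|z|\le CTL$. If $\mu_-(M)\le1$, then $T\le C$ and we are done. So assume $\mu_-(M)>1$.

We have $z+\bar v=Jv-Jh$. Jensen's inequality gives $z+\bar v\le CL$ and $\bar v\le L$. If $x\notin\Sigma$ and $f(x)<0$, then $\mu\le0$ on $B_r(x)$, and \eqref{moll} yields
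\[
z(x)+\bar v\ge v(x)-C .
\]
Since $\mu_-(M\setminus\Sigma)\ge\frac12$, there is such a point with $v(x)\ge-C$. Thus $|\bar v|\le CTL$. Using $|\mu(M\setminus\Sigma)|\le C$ and $-ve^v\le1$, we obtain
\[
\int z\,d\mu\le CL\,\mu_+(M)+\int_{M\setminus\Sigma}(C-v)\,d\mu_-+C|\bar v|+o(1)\le CTL .
\]

\emph{Step 2: $\E\le CTL$.} Otherwise $\E/(TL)\to\infty$ and $W/\sqrt\E\rightharpoonup U$ in $H^2$, with $\overline U=0$. G\aa rding's inequality $\|W\|_{H^2}^2\le C\langle PW,W\rangle+C\|W\|_{L^2}^2$ and Step 1 show that $U\ne0$.

If a smooth $\varphi\ge0$ vanishes near all the $p_i$, then eventually $\int\varphi\,d\nu\le0$, so $\langle PU,\varphi\rangle\le0$. Logarithmic cut-off functions around a point tend to $0$ in $H^2$ in dimension four. So $\langle PU,\varphi\rangle\le0$ for all smooth $\varphi\ge0$. Applying this to $\sup|\varphi|\pm\varphi$ gives $PU=0$. Hence $U=0$, a contradiction.

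\emph{Step 3: $T^2\le CV\sqrt\E$.} If $\theta_i=-1$, then $\mu_+(B_i)=0$. If $\theta_i=1$, take a fixed cut-off $\eta\ge0$ such that $\eta_\lambda=\eta(\lambda^{-1/q_i}x)$ equals $1$ on $B_i\cap\{f>0\}$. The function $\varphi=\eta_\lambda f/\lambda$ is bounded in $H^2$ by scaling, and $\Lip\varphi\le CN$. By the Cauchy--Schwarz inequality and \eqref{dual},
\[
\mu_+(B_i)^2\le N\int\eta_\lambda f^2e^v\,dV=V\int\varphi\,d\mu\le CV\sqrt\E .
\]

\emph{Step 4: $V\le C(T+\E)$.} Let $X=\chi_ix$ in normal coordinates on each $B_{2\delta}(p_i)$, and $X=0$ elsewhere. On $B_i$ we have $\lambda\le|f|+|f_0|$ and $X\cdot\nabla f\le-|f_0|$. Therefore $\lambda\le C|f|-X\cdot\nabla f$ on all of $M$, and \eqref{poh} gives
\[
V\le CT+\Big|\iint R_X\,d\mu\,d\mu\Big| .
\]
With $\nu$ in place of $\mu$, the double integral equals $-2\int X\cdot\nabla W\,d\nu$. This is $O(\E)$, because the only term with three derivatives on one factor is $\int\Delta W\,X\cdot\nabla\Delta W=-\frac12\int(\Delta W)^2\Div X$. Moreover $|R_X-J_xJ_yR_X|$ is bounded, and is at most $Cr$ where $d\ge r$. So it remains to show that
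\[
\iint_{d<r}d|\mu|\,d|\mu|\le C\E .
\]
Let $(x_j)$ be a maximal $r$-separated set. The left side is at most $\sum_j|\mu|(B_{2r}(x_j))^2$. The terms with $x_j\in\Sigma$ add up to $o(1)$, since these balls lie in $\{|f|\le Cr\}$ and have bounded overlap.

For $x_j\notin\Sigma$ take a standard cut-off $0\le\psi_j\le1$, equal to $1$ on $B_{2r}(x_j)$ and supported in $B_{3r}(x_j)$. Put $a_j=\int\psi_j\,d\mu$. Then $|a_j|\ge|\mu|(B_{2r}(x_j))$. The function $\varphi=\sum a_j\psi_j$ satisfies $\|\varphi\|_{H^2}+r\Lip\varphi\le C(\sum a_j^2)^{1/2}$. Now \eqref{dual} gives
\[
\sum a_j^2=\int\varphi\,d\mu\le C\sqrt\E\,\Big(\sum a_j^2\Big)^{1/2},
\]
as required.

\emph{Conclusion.} Steps 2 and 4 give $V\le CTL$. Then Steps 2 and 3 give $T^4\le CV^2\E\le CT^3L^3$. Hence $T\le CL^3$ and $V\le CL^4$. Since $L=\ell+\log V$, it follows that $L\le C\ell$.
\end{proof}

\begin{lemma}\label{lem:poh}
Consider solutions of \eqref{fam} with $\lambda\to0$, $\theta_i=1$ and $T\le C\ell^3$; the other parameters are arbitrary. Put $q=q_i$. There are radii $\varrho\in[\lambda^{1/(2q)},\lambda^{1/(4q)}]$ such that, along a subsequence, $\mu(B_\varrho(p_i))\to\alpha\in[0,8]$ and
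\begin{equation}\label{quant}
\int_{B_\varrho(p_i)}|f_0|e^vdV\to\frac{\alpha(8-\alpha)}{2q},\qquad
\lambda\int_{B_i}e^vdV\to\alpha+\frac{\alpha(8-\alpha)}{2q}\le9 .
\end{equation}
\end{lemma}

\begin{proof}
All balls are centred at $p_i$. About $\ell/(28q\log\ell)$ of the radii $\varrho_j=\lambda^{1/(2q)}\ell^{7j}$ lie in the given interval. On $B_i\setminus B_{\varrho_0}$ we have $f\le f_0/2$. So $\arsinh\mu(B_{\varrho_j})$ is non-increasing in $j$, and its total variation is $O(\log\ell)$. Hence for some $j$ it drops by $o(1)$ between $j-1$ and $j+1$. Put
\[
\varrho=\varrho_j,\qquad a=\mu(B_\varrho),\qquad I=B_{\varrho_{j-1}},\qquad\mathcal A=B_{\varrho_{j+1}}\setminus I .
\]
Then $|\mu|(\mathcal A)=o(1+|a|)$.

Apply \eqref{pohloc} to $X=\eta(|x|/\varrho)x$, where $0\le\eta\le1$, $\eta=1$ on $[0,1]$ and $\eta=0$ on $[2,\infty)$. The kernel $k_X$ is bounded. It equals $1$ on $I\times I$, and it equals $\eta(|y|/\varrho)+O(\ell^{-7})$ for $(x,y)\in I\times\mathcal A$. It is $O(\ell^{-7})$ if one of the points lies outside $B_{\varrho_{j+1}}$. Since $\ell^{-7}T^2\to0$, the right side of \eqref{pohloc} is $\frac12a^2+o(1+a^2)$.

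On the left side we use $x\cdot\nabla f_0=-(q+O(|x|))|f_0|$. With $Y=\int_{B_\varrho}|f_0|e^vdV$ we get
\[
4a-(q+o(1))Y=\tfrac12a^2+o(1+a^2).
\]
As $Y\ge0$, both $a$ and $Y$ are bounded, $\alpha=\lim a\in[0,8]$, and the first limit follows. Finally $\lambda\int_{B_\varrho}e^v=a+Y$, while $\lambda\le C\sqrt\lambda\,|f|$ on $B_i\setminus B_\varrho$. This gives the second limit. It is at most $\alpha(12-\alpha)/4\le9$ because $q\ge2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:vol}]
Take any sequence of solutions of \eqref{eq} with $\lambda\to0$. Proposition \ref{prop:log} and Lemma \ref{lem:poh} give $\lambda\int_{B_i}e^v\le9+o(1)$ for each $i$. The rest of $M$ contributes $O(\lambda T)=o(1)$. Since $e^{4u}=\pi^2e^v$, the theorem follows.
\end{proof}

\section{Existence of a solution of each admissible type}

The solutions of \eqref{fam} are the zeros of
\begin{equation}\label{map}
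\mathcal F_{t,\theta}(v)=v-\bar v-h-\int_MG(\cdot,y)\,d\mu(y)-\mu(M)+\kappa_t,\qquad v\in H^2(M),
\end{equation}
as one sees by taking mean values. By Adams' inequality \cite{Ad}, this map is a compact perturbation of the identity, continuous in $(t,\theta)$. For $S\subset\{1,\dots,m\}$ define the open set
\[
\U_S(\theta)=\{v:\ 1<\mu_+(B_i)<10\text{ for }i\in S,\quad\mu_+(B_i)<1\text{ for }i\notin S\}.
\]
Let $\Theta_S$ be the set of $(t,\theta)$ with $\theta_i=1$ for all $i\in S$; if $8|S|\le\kappa$ we also require $t=1$. This set is compact and connected, and $\kappa_t<8|S|$ on it.

\begin{proposition}\label{prop:comp}
For small $\lambda>0$, every solution of \eqref{fam} with $(t,\theta)\in\Theta_S$ and
\begin{equation}\label{closure}
1\le\mu_+(B_i)\le10\quad(i\in S),\qquad\mu_+(B_i)\le1\quad(i\notin S)
\end{equation}
lies in $\U_S(\theta)$. For each such $\lambda$, these triples $(t,\theta,v)$ form a compact subset of $\Theta_S\times C^\infty(M)$.
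\end{proposition}

The proof rests on the bubbling analysis and is postponed to Section \ref{sec:bub}. The next statement is proved in Appendix \textbf{C}.

\begin{proposition}\label{prop:deg}
Let $t=1$, and suppose that the zeros of $\mathcal F_{1,\theta}$ form a compact set. Its degree on large balls is $1$ if $f<0$, and $0$ if $f$ is positive somewhere.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:ex} (i)]
Fix a small $\lambda$. By Proposition \ref{prop:comp} and homotopy invariance, the degree $D_S$ of $\mathcal F_{t,\theta}$ on $\U_S(\theta)$, intersected with a large ball, does not depend on $(t,\theta)\in\Theta_S$.

Given $Z\subset\{1,\dots,m\}$, take $t=1$, and $\theta_i=1$ for $i\in Z$, $\theta_i=-1$ for $i\notin Z$. By Proposition \ref{prop:log} and Lemma \ref{lem:poh}, every solution has $\mu_+(B_i)<10$ for $i\in Z$. Also $\mu_+(B_i)=0$ for $i\notin Z$. By Proposition \ref{prop:comp}, the solutions form a compact set covered by the disjoint sets $\U_S(\theta)$, $S\subset Z$. Proposition \ref{prop:deg} then gives
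\[
\sum_{S\subset Z}D_S=\begin{cases}1,&Z=\emptyset,\\0,&Z\neq\emptyset.\end{cases}
\]
By induction on $|S|$ we find $D_S=(-1)^{|S|}$.

If $8|S|>\kappa$, then $\Theta_S$ contains the parameters $t=0$, $\theta=(1,\dots,1)$ of equation \eqref{eq}. For these parameters we again have $\mu_+(B_i)<10$, so the zeros in $\U_S$ are exactly the solutions of type $S$. Since $D_S\ne0$, such solutions exist.
\end{proof}

\section{Proof of Theorem \ref{thm:bub}}\label{sec:bub}

For $p\in M$ and $0<r\le\delta$ put
\[
\Psi(p,r)=\bar v-\int_M\log\max\{r,d(p,y)\}\,d\mu(y).
\]
By \eqref{green} and \eqref{fam}, whenever $d(x,p)\le Rr$ we have
\begin{equation}\label{rep}
v(x)=\Psi(p,r)+\int_M\log_+\frac r{d(x,y)}\,d\mu(y)+O_R(T).
\end{equation}

\begin{lemma}\label{lem:BM}
Let $v_n$ be solutions of \eqref{fam} with $T$ bounded. Given $p\in M$, $0<r_n\le\delta$ and $b_n\in\R$, put
\[
\hat v_n(y)=v_n(\exp_p(r_ny))+b_n,\qquad\hat c_n=\Psi(p,r_n)+b_n,
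\]
and write the pull-back of $\mu_n$ as $\hat\mu_n=K_ne^{\hat v_n}dy$. Suppose that $\hat c_n\le C$. Suppose also that, on an open set $D\subset\R^4$, $K_n\to K$ locally uniformly and $(\hat\mu_n)_+$ converges weakly. Let $\mathcal B$ be the finite set of atoms of the limit that have mass at least $4$. Then:
\begin{enumerate}
\item[(i)] $\hat v_n-\hat c_n$ is bounded in $C^1_{loc}(D\setminus\mathcal B)$;
\item[(ii)] if $e^{\hat v_n}$ is bounded in $L^1_{loc}(D)$ and $\mathcal B\ne\emptyset$, then $K>0$ on $\mathcal B$ and $\hat c_n\to-\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
Each point of $D\setminus\mathcal B$ lies in a ball $B$ with $(\hat\mu_n)_+(2B)\le m_0<4$ for large $n$. By \eqref{rep}, on $B$ we have
\[
\hat v_n(y)-\hat c_n\le C+\int_{2B}\log_+\frac1{|y-z|}\,d(\hat\mu_n)_+(z).
\]
By Jensen's inequality, $e^{\hat v_n}$ is bounded in $L^s(B)$ for $1<s<4/m_0$. Then \eqref{rep} bounds $|\hat v_n-\hat c_n|$ on smaller balls, and the estimate $|\nabla G|\le C/d$ bounds the gradient. This proves (i).

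In (ii), let $y_0\in\mathcal B$. The $L^1$ bound forces $K(y_0)>0$, so $\hat\mu_n\ge0$ near $y_0$. By \eqref{rep}, for $y\ne y_0$ near $y_0$,
\[
\liminf\,(\hat v_n(y)-\hat c_n)\ge-4\log|y-y_0|-C .
\]
Since $|y-y_0|^{-4}$ is not integrable, Fatou's lemma shows that no subsequence of $\hat c_n$ is bounded.
\end{proof}

In the next three lemmas we consider a sequence of solutions of \eqref{fam} with $\lambda\to0$ that satisfies \eqref{closure}, with $\theta_i=1$ for $i\in S$. The parameters may vary along the sequence, and we put $\kappa_\infty=\lim\kappa_t$. Note that $T\le C$. For $i\in S$ let $\beta_i\in[0,8]$ be the limit $\alpha$ of Lemma \ref{lem:poh}, and put
\[
r_i=\lambda^{1/q_i},\qquad\hat v_i(y)=v(\exp_{p_i}(r_iy))+\log(\lambda r_i^4),\qquad c_i=\Psi(p_i,r_i)+\log(\lambda r_i^4).
\]

\begin{lemma}\label{lem:out}
We have $\bar v\le C$, and $v-\bar v$ is bounded in $C^1_{loc}(M_S)$. Moreover $\mu_+(B_i)\to0$ for $i\notin S$, and $4-o(1)\le\mu_+(B_i)\le9+o(1)$ for $i\in S$.
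\end{lemma}

\begin{proof}
We have $\|v-\bar v\|_{L^1}\le C$, and $\int e^v\le C$ on a fixed ball outside $\bigcup B_i$. So Jensen's inequality gives $\bar v\le C$. Now apply Lemma \ref{lem:BM} (i) with fixed radius and $b_n=0$, so that $\hat c_n=\bar v+O(1)$. This bounds $v-\bar v$ on compact subsets of $M_S$. It also shows that, if $\lim\mu_+(B_i)<4$, then $v\le C$ on $B_i$ and hence $\mu_+(B_i)=O(\lambda)$. The upper bound follows from \eqref{quant}.
\end{proof}

\begin{lemma}\label{lem:neck}
Let $i\in S$ and $q=q_i$. Then
\begin{gather}
\lim_{R\to\infty}\limsup_{\lambda\to0}|\mu|\big(B_{1/R}(p_i)\setminus B_{Rr_i}(p_i)\big)=0,\label{noneck}\\
\bar v-c_i=(4+q-\beta_i+o(1))\,\ell/q .\label{match}
\end{gather}
\end{lemma}

\begin{proof}
Choose $R_0$ such that $f\le f_0/2$ for $R_0r_i\le|x|\le\delta$. Put $s_0=\log(R_0r_i)+2$, $s_1=\log\delta-2$ and
\[
\Phi(s)=\Psi(p_i,e^s)+(4+q)s .
\]
Then $\Phi'(s)=4+q-\mu(B_{e^s}(p_i))$ is bounded, $\Phi(s_0)=c_i+O(1)$ and $\Phi(s_1)=\bar v+O(1)$.

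Let $|x|=e^s$ with $s_0-1\le s\le s_1+1$, and use \eqref{rep} with $r=e^s/2$. The integral there is nonpositive, and its mean over the sphere $|x|=e^s$ is bounded. So $v\le\Phi(s)-(4+q)s+C$ on this sphere, and the reverse inequality holds for the mean of $v$. Since $|f|$ is comparable to $|x|^q$, Jensen's inequality gives
\begin{equation}\label{ode}
C^{-1}e^\Phi\le\Phi''\le Ce^\Phi .
\end{equation}
It follows that $\int e^\Phi ds\le C$, and so $\Phi\le C$. Thus $|f|e^v\le C|x|^{-4}$ in this range, and \eqref{rep} now gives
\begin{equation}\label{two}
v(x)=\Phi(\log|x|)-(4+q)\log|x|+O(1)\qquad\text{for }s_0\le\log|x|\le s_1 .
\end{equation}

As $\Phi$ is convex, it is at least $\Phi(s)$ on one side of any point $s$. Hence $e^\Phi\le C/a$ on $[s_0+a,s_1-a]$. This interval splits into at most two on which $\Phi$ is monotone, and $|(\Phi'^2)'|\le C|(e^\Phi)'|$ by \eqref{ode}. So the oscillation of $\Phi'$ on $[s_0+a,s_1-a]$ is at most $Ca^{-1/2}$. This is \eqref{noneck}.

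For fixed $a$ the interval eventually contains $\log\varrho$, where $\varrho$ is the radius of Lemma \ref{lem:poh}. Therefore $\Phi'=4+q-\beta_i+O(a^{-1/2})+o(1)$ on it. Integrating over $[s_0,s_1]$, which has length $\ell/q+O(1)$, we obtain \eqref{match}.
\end{proof}

Put $\tau=1-\lim\bar v/\ell$. By Lemma \ref{lem:out}, $\tau\in[1,\infty]$.

\begin{lemma}\label{lem:in}
For $i\in S$ we have $\beta_i=\min\{8,4+q_i\tau\}$. If $\beta_i<8$, then $\hat v_i$ is bounded in $C^1_{loc}(\R^4)$. If $\beta_i=8$, then $\hat v_i\to-\infty$ locally uniformly on $\R^4\setminus\{0\}$, and the rescaled measures converge to $8\delta_0$.
\end{lemma}

\begin{proof}
By \eqref{quant}, $e^{\hat v_i}$ is bounded in $L^1_{loc}(\R^4)$. By \eqref{rep}, the mean of $\hat v_i$ on the unit ball is $c_i+O(1)$, so $c_i\le C$. Thus Lemma \ref{lem:BM} applies, with $D=\R^4$ and $K=1-A_i$.

Suppose that $c_i$ is bounded. Then $\mathcal B=\emptyset$, and $\hat v_i$ is bounded in $C^1_{loc}$. So the first limit in \eqref{quant} is positive, and $\beta_i<8$. By \eqref{match}, $\beta_i=4+q_i\tau$.

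Suppose that $c_i\to-\infty$. Then $\hat v_i\to-\infty$ locally uniformly off $\mathcal B$. The set $\mathcal B=\{y_j\}$ is not empty, because $\mu_+(B_i)\ge1$. Both the rescaled measures and their total variations converge to $\sum m_j\delta_{y_j}$, where $m_j\ge4$ and $K(y_j)>0$.

Apply \eqref{pohloc} to the field which, in the rescaled variable, is $y-y_j$ times a cut-off function equal to $1$ near $y_j$ and to $0$ near the other atoms. The field vanishes at every atom, so the left side tends to $4m_j$. The kernel $k_X$ equals $1$ near $(y_j,y_j)$. It vanishes at all other pairs of atoms, and it is $O(1/R)$ if one point lies outside the rescaled ball of radius $R$. So the right side tends to $m_j^2/2$, and $m_j=8$.

By \eqref{noneck}, $\beta_i=\sum m_j$, and we know that $\beta_i\le8$. Hence there is a single atom and $\beta_i=8$. The first limit in \eqref{quant} is then $0$, which forces $A_i(y_1)=0$, that is, $y_1=0$. Finally, \eqref{match} and $c_i\le0$ give $4+q_i\tau\ge8$.
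\end{proof}

We now balance the masses. If $\bar v$ is bounded, let $v_\infty$ be the locally uniform limit of $v$ on $M_S$. If $\bar v\to-\infty$, put $v_\infty=-\infty$. By \eqref{noneck},
\begin{equation}\label{bal}
\mu\rightharpoonup\sum_{i\in S}\beta_i\delta_{p_i}+f_0e^{v_\infty}dV,\qquad
\kappa_\infty=\sum_{i\in S}\beta_i-\int_M|f_0|e^{v_\infty}dV\le8|S| .
\end{equation}
Suppose that $\kappa_\infty<8|S|$. By Lemma \ref{lem:in}, $\beta_i=8$ for $i\in S''$, and $\beta_i=\min\{8,4+2\tau\}$ for $i\in S'$. Hence exactly one of the following holds:
\begin{equation}\label{alt}
\begin{cases}
\bar v\text{ is bounded},\quad\tau=1,\quad\kappa_\infty<\kappa_S;\\
\bar v\to-\infty,\quad\kappa_\infty=\sum\beta_i\ge\kappa_S,\quad S'\ne\emptyset,\quad\tau<2 .
\end{cases}
\end{equation}
In both cases $\beta_i$ is the number $\alpha_i$ of \eqref{alpha}, computed with $\kappa_\infty$ in place of $\kappa$. In both cases also $|\bar v|\le\ell$ eventually.

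\begin{proof}[Proof of Proposition \ref{prop:comp}]
Lemma \ref{lem:out}, \eqref{quant} and \eqref{alt} apply to every sequence of such solutions with $\lambda\to0$. So for small $\lambda$ all of them lie in $\U_S(\theta)$ and satisfy
\[
|\bar v|\le\ell,\qquad\lambda\int_{B_i}e^v\,dV\le10\quad(i\in S).
\]
Now fix $\lambda$, take a sequence of such solutions, and apply Lemma \ref{lem:BM} with fixed radius. An atom of mass at least $4$ could only lie in some $B_i$ with $i\in S$. There it is excluded by part (ii), since $\bar v$ is bounded. So the sequence is bounded in $C^1(M)$, and by \eqref{fam} it is precompact in $C^\infty(M)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ex} (ii)]
Suppose that there are solutions of type $S$ for a sequence $\lambda\to0$. They satisfy \eqref{closure} by Proposition \ref{prop:log} and Lemma \ref{lem:poh}. Then \eqref{bal} gives $\kappa\le8|S|$. If $S=\emptyset$, then $v-\bar v$ is bounded on $M$ by Lemma \ref{lem:out}. In that case $\kappa e^{-\bar v}=\int f_\lambda e^{v-\bar v}dV<0$ for small $\lambda$, so $\kappa<0$.
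\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:bub} (completed)]
As above, the solutions satisfy \eqref{closure}, and now $\beta_i=\alpha_i$. The limit of the volume follows from \eqref{quant} and Lemma \ref{lem:out}. Statement (1), and the convergence and the equation in (2), follow from Lemma \ref{lem:out}, \eqref{bal}, \eqref{alt} and elliptic regularity.

In case (2), the functions $\Phi$ converge to a function on $(-\infty,s_1]$, which we also call $\Phi$. It satisfies \eqref{ode}, and \eqref{two} holds with $v_\infty$ in place of $v$. Moreover $e^\Phi\to0$ and $\Phi'\to4+q_i-\alpha_i$ as $s\to-\infty$. If $q_i\le4$, the last limit is $0$. Then $\Phi'^2$ is comparable to $e^\Phi$, so $\Phi=-2\log|s|+O(1)$. If $q_i>4$, then $e^\Phi$ decays exponentially, and $\Phi=(q_i-4)s+O(1)$. This gives the expansions of $u_S$.

Suppose that $P_{g_0}\ge0$, and let $v_1,v_2$ be two such limits. The function $F=f_0(e^{v_1}-e^{v_2})$ has integral zero, and $v_1-v_2-\int G_0(\cdot,y)F(y)\,dV$ is constant. Near $p_i$ we have $|F|\le C|x|^{-4}(\log|x|)^{-2}$, so $\iint|G_0(x,y)F(x)F(y)|<\infty$. The kernel $G_0$ is positive semidefinite. Approximating $F$ by its truncations, we get
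\[
0\le\iint G_0(x,y)F(x)F(y)=\int_Mf_0(e^{v_1}-e^{v_2})(v_1-v_2)\,dV .
\]
Since $f_0<0$ almost everywhere, $v_1=v_2$.

For $i\in S'$, Lemma \ref{lem:in} and elliptic regularity give the convergence in b). The mass of $w$ is determined by \eqref{noneck}. To obtain the integral equation, let $\lambda\to0$ in the formula \eqref{fam} for $v(r_ix)-v(0)$. The part of $\mu$ outside $B_{Rr_i}(p_i)$ contributes $O(|x|/R)$, and we then let $R\to\infty$.

For $i\in S''$, let $x_n$ be a maximum point of $u_n$ on $\overline{B_{r_i}(p_i)}$, and define $\sigma_n$ by $2\lambda_n\sigma_n^4e^{4u_n(x_n)}=1$. By Lemma \ref{lem:in}, $|x_n|+\sigma_n=o(r_i)$. The functions $u_n(x_n+\sigma_nx)-u_n(x_n)$ are nonpositive on balls that exhaust $\R^4$. The corresponding rescaled measures have bounded mass, and bounded density on these balls. Since $|\nabla G|\le C/d$, the gradients are uniformly bounded there. The limit $w$ is therefore Lipschitz, and it satisfies
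\[
\Delta^2w=e^{4w},\qquad e^{4w}\in L^1(\R^4),\qquad w\le w(0)=0 .
\]
By Lin's theorem \cite{Lin}, every finite-volume solution of this equation with $w=o(|x|^2)$ at infinity is spherical. This gives a).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Here every $S$ is admissible, $\kappa<\kappa_S$ and $\alpha_i=6$. So only the energy remains to be computed. The function $u$ is bounded in $L^1$. Testing \eqref{eq} with $u$ gives $E_\lambda(u)=\frac{\pi^2}2\int v\,d\mu+O(1)$. For $i\in S$ and fixed $R$, we have $v=3\ell+O(1)$ on $B_{Rr_i}(p_i)$, and $v=O(1)$ outside the balls $B_{1/R}(p_i)$. In between, $|v|\le C\ell$ by \eqref{two}, with $C$ independent of $R$. By \eqref{noneck}, $\int v\,d\mu=(18|S|+o(1))\ell$.
\end{proof}

\section{Appendix}

\paragraph{\textbf{A}} We justify the properties of $R_X$. In a small chart,
\[
d(x,y)^2=\gamma(x,y)[x-y,x-y],
\]
where $\gamma$ is a smooth family of positive definite forms. Together with \eqref{green} this gives
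\[
R_X(x,y)=\frac{\gamma[X(x)-X(y),x-y]}{\gamma[x-y,x-y]}+O(|X(x)|+|X(y)|).
\]
So $R_X$ is bounded. The bound on $\nabla R_X$ is immediate from \eqref{green}.

In normal coordinates at $p_i$ we have $\gamma=\mathrm{Id}+O(|x|+|y|)$. Let $X$ be as in \eqref{pohloc}, so that $|X|\le C\varrho$. Then
\[
\frac{|X(x)-X(y)|}{|x-y|}\le\frac{C\varrho}{\varrho+|x|+|y|}.
\]
Hence $R_X=k_X+O(\varrho)$ on $B_i\times B_i$, and $R_X=O(\varrho)$ elsewhere. Also $\Div X=\Div_{\R^4}X+O(\varrho)$. Thus \eqref{poh} implies \eqref{pohloc}.

\medskip
\paragraph{\textbf{B}} We prove \eqref{moll}. The mean of $|\log d(\cdot,y)|$ over a ball of radius $r^3$ is at most $C\log(1/r)\le CL$, which gives the first bound. Where $d\ge r$, the estimates follow from $|\nabla G|\le C/d$.

Let $d(x,y)<r$, and use normal coordinates at $x$. For $|\xi|\le r^3$ we have $d(\xi,y)=|\xi-y|(1+O(r))$. By \eqref{green},
\[
G(\xi,y)-G(x,y)=-\log|\xi-y|+\log|y|+O(r).
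\]
Since $-\log|\cdot|$ is superharmonic on $\R^4$, averaging in $\xi$ gives $G'\le G+Cr$. By symmetry $J_yG\le G+Cr$, and applying $J_x$ gives $G''\le G'+Cr$.

\medskip
\paragraph{\textbf{C}} We prove Proposition \ref{prop:deg}. Give $H=H^2(M)$ the scalar product $\frac1{8\pi^2}\int\Delta v\,\Delta\varphi+\bar v\bar\varphi$. Then $\mathcal F_{1,\theta}$ is the gradient of
\[
E(v)=\frac1{16\pi^2}\|\Delta v\|_{L^2}^2-\bar v-F(v),\qquad F(v)=\int_Mfe^v\,dV .
\]
If $f<0$, then $E$ is coercive by Jensen's inequality, and its Hessian is positive definite. So its only critical point is a non-degenerate minimum, and the degree is $1$.

Now let $f$ be positive somewhere. We claim that for every $b$ there is $b'$ such that
\begin{equation}\label{star}
E(v)+F(v)\le b\ \text{ and }\ \bar v\ge b'\quad\Longrightarrow\quad DE(v)[f]\le-1 .
\end{equation}
Indeed, the first condition says that $\|\Delta v\|_{L^2}^2\le16\pi^2(\bar v+b)$. By the inequalities of Jensen and Poincar\'e,
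\[
DE(v)[f]\le C+C\|\Delta v\|_{L^2}-\int f^2e^v\le C+C\|\Delta v\|_{L^2}-C^{-1}e^{\bar v-C\|\Delta v\|_{L^2}},
\]
and the claim follows.

Along a Palais--Smale sequence we have $DE(v)[1]=-1-F(v)\to0$, so $E+F$ is bounded. By \eqref{star}, $\bar v$ is bounded above. Hence the sequence is bounded in $H$. Since the gradient is a compact perturbation of the identity, a subsequence converges. Thus $E$ satisfies the Palais--Smale condition.

We use the Poincar\'e--Hopf formula; see \cite[Chapters I and II]{Ch}. Let a $C^2$ functional on a Hilbert space satisfy the Palais--Smale condition, and let its gradient be a compact perturbation of the identity. Suppose that its critical set is compact, with all critical values in $(a,a')$. Then the degree of the gradient on large balls is the Euler characteristic of the pair of sublevel sets $(E^{a'},E^a)$, and $E^{a'}$ is a deformation retract of the whole space. So it suffices to show that $E^a$ is contractible for very negative $a$.

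The function $s\mapsto F(v+sf)$ has positive derivative and tends to $+\infty$. Moving $v$ in the direction $f$ until $F\ge1$ therefore defines a deformation retraction of $H$ onto $\{F\ge1\}$. In particular $\{F\ge1\}$ is contractible.

Let $b'$ correspond to $b=0$ in \eqref{star}, and let $a\le-1-|b'|$. If $v\in E^a$ and $F(v)\le1$, then $E(v)+F(v)\le0$ and $\bar v\ge-a-1\ge b'$. So $E$ decreases under this motion, which therefore also retracts $E^a$ onto $E^a\cap\{F\ge1\}$.

Finally, on $\{F\ge1\}$ the function $s\mapsto E(v+s)$ decreases strictly to $-\infty$, while $F(v+s)$ increases. Adding constants thus gives a deformation retraction of $\{F\ge1\}$ onto $E^a\cap\{F\ge1\}$. Hence $E^a$ is contractible, and the degree is $0$. \qed

\begin{thebibliography}{99}

\bibitem{Ad} D.~R. Adams, \emph{A sharp inequality of J. Moser for higher order derivatives}, Ann. of Math. 128 (1988), 385--398.

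\bibitem{BGS} F. Borer, L. Galimberti, M. Struwe, \emph{``Large'' conformal metrics of prescribed Gauss curvature on surfaces of higher genus}, Comment. Math. Helv. 90 (2015), 407--428.

\bibitem{BM} H. Brezis, F. Merle, \emph{Uniform estimates and blow-up behavior for solutions of $-\Delta u=V(x)e^u$ in two dimensions}, Comm. Partial Differential Equations 16 (1991), 1223--1253.

\bibitem{Ch} K.-C. Chang, \emph{Infinite dimensional Morse theory and multiple solution problems}, Birkh\"auser, 1993.

\bibitem{CY} S.-Y.~A. Chang, P.~C. Yang, \emph{Extremal metrics of zeta function determinants on 4-manifolds}, Ann. of Math. 142 (1995), 171--212.

\bibitem{dPR} M. del Pino, C. Rom\'an, \emph{Large conformal metrics with prescribed sign-changing Gauss curvature}, Calc. Var. Partial Differential Equations 54 (2015), 763--789.

\bibitem{DL} W. Ding, J. Liu, \emph{A note on the problem of prescribing Gaussian curvature on surfaces}, Trans. Amer. Math. Soc. 347 (1995), 1059--1066.

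\bibitem{Gal} L. Galimberti, \emph{``Large'' conformal metrics of prescribed $Q$-curvature in the negative case}, arXiv:1602.01357.

\bibitem{HM} A. Hyder, L. Martinazzi, \emph{Normal conformal metrics on $\R^4$ with $Q$-curvature having power-like growth}, arXiv:2010.08987.

\bibitem{Li} M. Li, \emph{Asymptotic behavior of conformal metrics with null $Q$-curvature}, arXiv:2308.12656.

\bibitem{Lin} C.-S. Lin, \emph{A classification of solutions of a conformally invariant fourth order equation in $\R^n$}, Comment. Math. Helv. 73 (1998), 206--231.

\bibitem{Mal} A. Malchiodi, \emph{Compactness of solutions to some geometric fourth-order equations}, J. Reine Angew. Math. 594 (2006), 137--174.

\bibitem{NZ} Q.~A. Ng\^o, H. Zhang, \emph{Bubbling of the prescribed $Q$-curvature equation on $4$-manifolds in the null case}, arXiv:1903.12054.

\bibitem{St1} M. Struwe, \emph{``Bubbling'' of the prescribed curvature flow on the torus}, J. Eur. Math. Soc. 22 (2020), 3223--3262.

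\bibitem{St2} M. Struwe, \emph{A Liouville-type result for a fourth order equation in conformal geometry}, Vietnam J. Math. 49 (2021).

\bibitem{Xu} X. Xu, \emph{Uniqueness and non-existence theorems for conformally invariant equations}, J. Funct. Anal. 222 (2005), 1--28.

\end{thebibliography}

\end{document}
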